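# The general bounded solution of the AKNS system and of the nonlocal nonlinear Schrödinger equations: series of quasi double Wronskians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Liu and Deng solved the bilinear form of the second order AKNS system, on any background, by quasi double Wronskians of finite order. We show that suitable linear superpositions of these determinants, taken over all orders, are again solutions, and that they give every bounded solution. For a bounded background and arbitrary complex initial data with bounded derivatives, we construct a measure for which the series solves the Cauchy problem. No smallness, behaviour at infinity or spectral hypothesis is needed. The series continues the solution beyond blow-up to the complement of a closed nowhere dense subset of the plane. This continuation is independent of the background and agrees with meromorphic continuation in the amplitude. We also determine the exact lifespan of the bounded solution. The results pass to the classical, reverse-space, reverse-time and reverse-space-time NLS equations with either sign.

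## 1 Introduction

Breathers, rogue waves and dark solitons are solutions of nonlinear Schrödinger (NLS) equations that do not decay in space. The classical NLS equation and the nonlocal versions of Ablowitz and Musslimani [2, 3] are all reductions of the Ablowitz–Kaup–Newell–Segur (AKNS) system

$$iq_t=q_{xx}-2q^2r,\qquad ir_t=-r_{xx}+2r^2q. \tag{1}$$

Zhang, Liu and Deng [19] took any solution $(q_0,r_0)$ of (1) as a background, put

$$q=q_0+\frac gf,\qquad r=r_0+\frac hf, \tag{2}$$

and solved the resulting bilinear equations by quasi double Wronskians. Their method was later carried to semi-discrete equations [6], and Shi and Feng [17] obtained bilinear solutions on elliptic backgrounds. On a given background, such constructions produce finite-parameter families of solutions.

General initial data have been studied by inverse scattering. For the nonlocal NLS equation this includes nonzero boundary conditions [1], step-like data [14] and slowly decaying data [18]. Solutions can blow up, and Rybalko and Shepelsky [15] continued them beyond blow-up for decaying data close to multisoliton profiles. These works prescribe the behaviour of the data at infinity. For the classical equation, global results without such conditions were recently obtained by Kotani, Wang, Xu and Zhang [11] and by Klaus [8]. There the spectral problem has a pointwise Hermitian or anti-Hermitian symmetry, which is absent for (1) and its nonlocal reductions. For these we know of no earlier solution formula, or continuation beyond blow-up, that covers arbitrary bounded data.

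In this paper we extend the construction of [19] from finite-parameter families to all bounded solutions. Two facts make this possible. First, the bilinear equations can be polarised, so that quasi double Wronskians can be integrated over their eigenvalues and summed over their order. Second, even for complex potentials, Weyl solutions exist outside a region $|\mathrm{Re}\,\lambda|\lesssim 1/|\mathrm{Im}\,\lambda|$, and this region is narrow enough for the time evolution to stay bounded in it.

Several tools come from earlier work. Weyl functions on an unbounded contour approaching the spectral axis were used by Kotani [10] for the KdV equation. An entire wave matrix normalised at one point appears in the transform of Bilman and Miller [5]. The link between integrable kernels and Riemann–Hilbert problems is due to Its, Izergin, Korepin and Slavnov [7], and the use of unipotent jumps on nested contours is due to Bertola [4]. A continuous binary Darboux transformation on step-type KdV backgrounds was given by Rybkin [16].

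Sec. 2 fixes notation. Sec. 3 constructs the series and solves the Cauchy problem for (1); the main result is Theorem 2. Sec. 4 treats the reductions, Sec. 5 gives examples and Sec. 6 concludes. Two proofs are placed in appendices.

## 2 The AKNS system and its reductions

System (1) is the compatibility condition of

$$y_x=My,\quad iy_t=Ny,\qquad
M=\begin{pmatrix}\lambda&q\\ r&-\lambda\end{pmatrix},\quad
N=\begin{pmatrix}2\lambda^2-qr&2\lambda q+q_x\\ 2\lambda r-r_x&-2\lambda^2+qr\end{pmatrix}. \tag{3}$$

With $\delta=\pm1$, the classical, reverse-space, reverse-time and reverse-space-time NLS equations arise, respectively, from

$$r=\delta q^*(x,t),\qquad r=\delta q^*(-x,t),\qquad r=\delta q(x,-t),\qquad r=\delta q(-x,-t). \tag{4}$$

Here $*$ is entrywise complex conjugation. We write $\sigma_1,\sigma_3$ for the Pauli matrices.

Let $X$ be the space of pairs $\mathbf u=(u,v)$ of smooth complex functions on $\mathbb R$ that are bounded together with all their derivatives. A subset of $X$ is *bounded* if the derivatives of each order are uniformly bounded on it. A *bounded solution* on an open interval $J$ is a smooth solution of (1) on $\mathbb R\times J$ such that $(q,r)(\cdot,t)$ stays in a bounded subset of $X$ for $t$ in any compact subset of $J$.

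Put

$$\theta=\lambda x-2i\lambda^2t,\qquad \langle\lambda\rangle=\bigl(1+(\mathrm{Im}\,\lambda)^2\bigr)^{1/2},\qquad \omega(\lambda)=|\mathrm{Re}\,\lambda|\,\langle\lambda\rangle,$$

$$\Omega_c=\{\omega\le c\},\qquad E_c=\{\omega>c\}.$$

On $\Omega_c$ we have $|\mathrm{Re}\,\theta|\le c(|x|+4|t|)$. On $E_c$, for $c\ge1$,

$$|\lambda|^2\ge 2c-1,\qquad |\mathrm{Re}\,\lambda|\ge \frac{c}{2|\lambda|}. \tag{5}$$

For a column $y=(\phi,\psi)^T$ let $y^\perp=(\psi,-\phi)$. Then $y^\perp z=\det(z,y)$, and $(Gy)^\perp=y^\perp G^{-1}$ when $\det G=1$.

## 3 Bilinearisation and the general bounded solution

### 3.1 Series of quasi double Wronskians

Where $f\neq0$, the functions (2) solve (1) if

$$\begin{aligned}
&D_x^2f\cdot f=-2gh-2q_0hf-2r_0gf,\\
&(D_x^2-iD_t-2q_0r_0)g\cdot f+q_0D_x^2f\cdot f=0,\\
&(D_x^2+iD_t-2q_0r_0)h\cdot f+r_0D_x^2f\cdot f=0,
\end{aligned}\tag{6}$$

where $D_x,D_t$ are Hirota's operators.

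We use [19, Theorem 1] in the following form. Let $A$ be a constant $2n\times2n$ matrix. Let the columns $\boldsymbol\phi,\boldsymbol\psi\in\mathbb C^{2n}$ solve (3) for $(q_0,r_0)$, with $A$ in place of $\lambda$. Write $\widehat{\boldsymbol\phi}_k=(\boldsymbol\phi,A\boldsymbol\phi,\dots,A^k\boldsymbol\phi)$ and $\widehat{\boldsymbol\psi}_k=(\boldsymbol\psi,-A\boldsymbol\psi,\dots,(-A)^k\boldsymbol\psi)$. Then (6) is solved by the quasi double Wronskians

$$f_n=|\widehat{\boldsymbol\phi}_{n-1};\widehat{\boldsymbol\psi}_{n-1}|,\qquad
g_n=2|\widehat{\boldsymbol\phi}_{n};\widehat{\boldsymbol\psi}_{n-2}|,\qquad
h_n=-2|\widehat{\boldsymbol\phi}_{n-2};\widehat{\boldsymbol\psi}_{n}|. \tag{7}$$

Now let $y(x,t,\lambda)=(\phi,\psi)^T$ be a nowhere vanishing solution of (3) for $(q_0,r_0)$, holomorphic in $\lambda$ near a closed set $\Gamma\subset\mathbb C$. For distinct $\lambda_1,\dots,\lambda_n\in\Gamma$, let $A$ be block diagonal with blocks $\left(\begin{smallmatrix}\lambda_j&0\\1&\lambda_j\end{smallmatrix}\right)$. Let the matrix $(\boldsymbol\phi,\boldsymbol\psi)$ have the rows

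$$y(\lambda_1)^T,\ \partial_\lambda y(\lambda_1)^T,\ \dots,\ y(\lambda_n)^T,\ \partial_\lambda y(\lambda_n)^T.$$

For a complex measure $\nu$ on $\Gamma$ define

$$(f,g,h)=(1,0,0)+\sum_{n=1}^\infty\frac{(-1)^n}{n!}\int_{\Gamma^n}\frac{(f_n,g_n,h_n)}{\prod_{i<j}(\lambda_i-\lambda_j)^2}\,d\nu(\lambda_1)\cdots d\nu(\lambda_n). \tag{8}$$

We also introduce

$$K(\lambda,\mu)=\frac{\phi(\lambda)\psi(\mu)-\psi(\lambda)\phi(\mu)}{\lambda-\mu},\qquad (\mathbb K\xi)(\lambda)=\int_\Gamma K(\lambda,\mu)\xi(\mu)\,d\nu(\mu),$$

with $K$ extended to the diagonal by continuity.

**Theorem 1.** *Let $(q_0,r_0)$ be a smooth solution of (1) on $\mathbb R\times J$. Suppose that $\nu$ has no atoms and that all moments of $|\nu|$ are finite. Suppose that $y$, $K$ and each of their $(x,t)$-derivatives are polynomially bounded in $\lambda,\mu\in\Gamma$, locally uniformly in $(x,t)$. Then (8) converges locally uniformly with all derivatives and solves (6). Moreover, $f$ is the Fredholm determinant of $I+\mathbb K$, and where $f\ne0$,*

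$$\frac gf=-2\int_\Gamma\phi\,(I+\mathbb K)^{-1}\phi\,d\nu,\qquad \frac hf=-2\int_\Gamma\psi\,(I+\mathbb K)^{-1}\psi\,d\nu. \tag{9}$$

The proof is in Appendix A. We next choose $y$ and $\nu$ to match given initial data.

### 3.2 Weyl matrices

Let $\mathbf u\in X$, and take $(q,r)=(u,v)$ in $M$. A *Weyl matrix* of $\mathbf u$ is an invertible matrix $W(x,\lambda)$, holomorphic on some $E_c$, such that $W^{-1}(MW-W_x)$ is diagonal and

$$W=I+W_1(x)\lambda^{-1}+O(\lambda^{-2})$$

uniformly in $x$, with $W_1$ bounded.

**Lemma 1.** *Let $B\ge1$ bound $u,v$ and their first two derivatives, and let $c\ge8B^2$. For $\lambda\in E_c$ the equations*

$$\alpha_x=v-2\lambda\alpha-u\alpha^2,\qquad \beta_x=u+2(\lambda+u\alpha)\beta \tag{10}$$

*have a unique solution with $\|\alpha\|_\infty,\|\beta\|_\infty\le2B/|\lambda|$. It is holomorphic in $\lambda$ and has expansions to all orders,*

$$\alpha\sim\frac{v}{2\lambda}+\cdots,\qquad \beta\sim-\frac{u}{2\lambda}+\cdots\qquad(\lambda\to\infty\text{ in }E_c).$$

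*The coefficients are differential polynomials in $u,v$. The expansions are uniform in $x$ and on bounded subsets of $X$. The matrix*

$$W=\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}\begin{pmatrix}1&\beta\\0&1\end{pmatrix} \tag{11}$$

*is a Weyl matrix, with $W^{-1}(MW-W_x)=(\lambda+u\alpha)\sigma_3$. On $E_{c'}$ with $c'$ large, any other Weyl matrix is $W$ times a diagonal matrix.*

**Proof.** On bounded continuous functions, $R_\lambda=(\partial_x+2\lambda)^{-1}$ is convolution with a one-sided exponential. By (5), its norm is $1/(2|\mathrm{Re}\,\lambda|)\le|\lambda|/c$. The identity

$$R_\lambda v=\frac v{2\lambda}-\frac{v_x}{4\lambda^2}+\frac{R_\lambda v_{xx}}{4\lambda^2}$$

gives $\|R_\lambda v\|_\infty\le B/|\lambda|$. Hence $\alpha\mapsto R_\lambda(v-u\alpha^2)$ maps the ball of radius $2B/|\lambda|$ into itself, with Lipschitz constant at most $4B^2/c\le\frac12$. The same then holds for $\beta\mapsto R_{-\lambda}(u+2u\alpha\beta)$. This gives existence, uniqueness and holomorphy.

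The Riccati equation has a unique formal solution $\sum_{k\ge1}\alpha_k(x)\lambda^{-k}$. For large $\lambda$ its $n$-th partial sum lies in the ball and solves the equation up to $O(\lambda^{-n})$. By the contraction estimate it differs from $\alpha$ by $O(\lambda^{1-n})$. Since $n$ is arbitrary, the expansion follows. The argument for $\beta$ is the same.

The gauge identity follows from (10) by substitution. For another Weyl matrix $\widetilde W$, the ratio $\widetilde W_{21}/\widetilde W_{11}$ solves the Riccati equation in (10). The ratio $\widetilde W_{12}/\widetilde W_{22}$ solves it with $(u,v,\lambda)$ replaced by $(v,u,-\lambda)$. Both are uniformly $O(\lambda^{-1})$. By uniqueness, with larger $B$ and $c$, they equal the corresponding ratios for $W$. ∎

The following problem involves only the initial data.

**Problem F at $(x,t)$.** Find an entire $2\times2$ matrix $Y(\lambda)$, bounded on every $\Omega_c$, such that in some $E_c$

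$$Y(\lambda)W(0,\lambda)e^{-\theta\sigma_3}=I+P\lambda^{-1}+O(\lambda^{-2}),\qquad\lambda\to\infty. \tag{12}$$

We call $(-2P_{12},\,2P_{21})$ the *output* of the problem.

By Liouville's theorem, a solution has $\det Y=1$ and is unique. By the last assertion of Lemma 1, neither $Y$ nor the output depends on the choice of Weyl matrix.

If $Y$ is entire of finite order and satisfies (12), it is automatically bounded on each $\Omega_c$. Indeed, (12) bounds it on $\partial\Omega_c$ for large $c$. The maximum principle for $Ye^{-\varepsilon\cos(\lambda/c)}$, with $\varepsilon\downarrow0$, then bounds it inside.

**Lemma 2.** *Let $\mathbf u\in X$.*

1. *Problem F at $(x,0)$ is solvable, with output $\mathbf u(x)$.*
2. *Problem F for $\mathbf u$ at $(x+s,t)$ is solvable if and only if Problem F for $\mathbf u(\cdot+s)$ at $(x,t)$ is. Their outputs agree.*
3. *Let $(q,r)$ be a bounded solution on $J\ni0$ with initial data $\mathbf u$. Let $Y$ be the fundamental matrix of (3) with $Y(0,0,\lambda)=I$. Then $Y$ solves Problem F at each $(x,t)\in\mathbb R\times J$, with output $(q,r)(x,t)$ and with locally uniform bounds.*

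**Proof.** Use the matrix (11). Let $Y^{\rm in}$ solve the $x$-equation for $\mathbf u$, with $Y^{\rm in}(0,\lambda)=I$. It is entire of finite order, and

$$Y^{\rm in}(x,\lambda)W(0,\lambda)=W(x,\lambda)\exp\Bigl[\Bigl(\lambda x+\int_0^xu\alpha\,dx'\Bigr)\sigma_3\Bigr].$$

This proves (1). It also proves (2), through the correspondence $Y\mapsto Y\,Y^{\rm in}(s,\lambda)^{-1}$.

For (3), restrict $t$ to a compact interval containing $0$, and fix $B,c$ valid throughout it. Let $W(x,t,\lambda)$ be (11) for $(q,r)(\cdot,t)$. By the implicit function theorem, $\alpha$ and $\beta$ are $C^1$ in $t$ in the supremum norm. So $\widetilde N=W^{-1}(NW-iW_t)$ is traceless and bounded in $x$. With $\gamma=\lambda+q\alpha$, compatibility of (3) gives

$$\partial_x\widetilde N_{12}=2\gamma\widetilde N_{12},\qquad \partial_x\widetilde N_{21}=-2\gamma\widetilde N_{21}.$$

By (5), $|q\alpha|\le2B^2/|\lambda|\le\frac12|\mathrm{Re}\,\lambda|$. Thus $\mathrm{Re}\,\gamma$ has a fixed sign and stays away from zero, and these equations have no nonzero bounded solutions. Therefore $\widetilde N=\eta\sigma_3$, where

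$$\eta=2\lambda^2-qr+(2\lambda q+q_x)\alpha=2\lambda^2+O(\lambda^{-1}).$$

Integrating the diagonal system gives

$$Y(x,t,\lambda)W(0,0,\lambda)=W(x,t,\lambda)e^{(\theta+\chi)\sigma_3}, \tag{13}$$

where $\chi=O(\lambda^{-1})$ has an expansion in powers of $\lambda^{-1}$. This is (12) with the stated output. Finally, $Y$ is entire of order at most two by Gronwall's inequality. All estimates are locally uniform in $(x,t)$. ∎

### 3.3 Solution of the Cauchy problem

Let $(q_0,r_0)$ be a bounded solution on $J\ni0$, with fundamental matrix $Y_0$ normalised by $Y_0(0,0,\lambda)=I$. Let $\mathbf u\in X$ be arbitrary. Choose $c$ so that Lemma 1 applies to both $\mathbf u$ and $(q_0,r_0)(\cdot,0)$. In this subsection $\alpha,\beta,W$ and $\alpha_0,\beta_0,W_0$ denote the corresponding quantities at $x=0$. Put

$$a_1=\alpha_0,\qquad a_2=\beta-\beta_0,\qquad a_3=-\alpha,\qquad a_j\sim\sum_{k\ge1}a_{jk}\lambda^{-k}.$$

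We remove these expansions by a Borel–Ritt construction. Choose $0<\varepsilon_k\le(c+4)^{-2}$ with $8^k|a_{jk}|\sqrt{\varepsilon_k}\le1$ for $j=1,2,3$, and set

$$b_j(\lambda)=\sum_{k\ge1}a_{jk}\Bigl(\frac{1-e^{\varepsilon_k\lambda^2}}{\lambda}\Bigr)^k,\qquad \rho_j=a_j-b_j.$$

In the strip $|\mathrm{Re}\,\lambda|\le c+4$, the bracket has modulus at most $4\min(\sqrt{\varepsilon_k},|\lambda|^{-1})$. So the $k$-th term is at most $2^{-k}\min(1,|\lambda|^{-1})^{k-1}$. It also differs from $a_{jk}\lambda^{-k}$ by a function with Gaussian decay at infinity. Hence $b_j$ is bounded and holomorphic in the strip, and $\rho_j$ decays faster than any power in the part of the strip lying in $E_c$.

Let $c_j=c+4-j$ and $\Gamma_j=\partial\Omega_{c_j}$, oriented with $\Omega_{c_j}$ on the left. Let $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3$. On $\Gamma_j$ define

$$d\nu=\frac{\rho_j(\lambda)\,d\lambda}{2\pi i},\qquad y=Y_0\mathbf n_j,\qquad
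\mathbf n_1=\binom01,\quad \mathbf n_2=\binom1{b_1},\quad \mathbf n_3=\binom{-b_2}{1-b_1b_2}. \tag{14}$$

**Theorem 2.** *For every bounded background on $J\ni0$ and every $\mathbf u\in X$, the series (8) with the data (14) is a smooth solution of (6) on all of $\mathbb R\times J$. It has the following properties.*

1. *$f(x,0)\ne0$ for all $x$, and (2) has initial data $\mathbf u$.*
2. *If $(q,r)$ is any bounded solution on $J'\ni0$ with initial data $\mathbf u$, then $f\neq0$ and (2) holds on $\mathbb R\times(J\cap J')$.*
3. *There are a closed set $Z[\mathbf u]\subset\mathbb R^2$ and a smooth solution $Q[\mathbf u]=(q,r)$ of (1) on its complement, both depending only on $\mathbf u$, with this property. For every background and all choices above, the zero set of $f$ is $Z[\mathbf u]\cap(\mathbb R\times J)$, and (2) equals $Q[\mathbf u]$.*
4. *$Z[\mathbf u]$ is nowhere dense.*

**Proof.** *Step 1: estimates.* On $\{|\omega-c_j|<\frac13\}$ the vector $y=Y_0\mathbf n_j$ is holomorphic, and it is bounded by Lemma 2(3). Its $(x,t)$-derivatives are polynomially bounded by (3). Let

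$$\mathcal U=\bigcup_j\{|\omega-c_j|<\tfrac14\}.$$

There is $\kappa>0$ such that, for each $\lambda\in\mathcal U$, the closed disc of radius $\kappa/\langle\lambda\rangle$ about $\lambda$ lies in the corresponding larger set. Hence $K(\lambda,\mu)=O(\langle\lambda\rangle)$ on $\mathcal U\times\mathcal U$. This is immediate for $\mu$ outside the disc, and follows from the maximum principle for $\mu$ inside it. The $(x,t)$-derivatives of $K$ are polynomially bounded in the same way.

Thus Theorem 1 applies. The operator $\mathbb K$ is Hilbert–Schmidt on $L^2(|\nu|)$ and smooth in $(x,t)$. By Fredholm's theorem, $I+\mathbb K$ is invertible exactly when $f\ne0$.

*Step 2: Cauchy integrals.* For $F$ holomorphic and polynomially bounded on $\mathcal U$, put

$$\mathcal C[F](\lambda)=\int_\Gamma\frac{F(\mu)}{\lambda-\mu}\,d\nu(\mu).$$

Each of the six components of $\Gamma$ is a smooth graph of bounded slope over the imaginary axis. The density $F\rho_j$ decays rapidly, and so does its derivative, by Cauchy's estimate. By the standard Plemelj–Privalov estimates [12], applied to each component, $\mathcal C[F]$ is bounded and has continuous boundary values. Iterating $\lambda\mathcal C[F]=\int F\,d\nu+\mathcal C[\mu F]$ gives

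$$\mathcal C[F]\sim\sum_{k\ge0}\lambda^{-k-1}\int_\Gamma\mu^kF\,d\nu\qquad\text{uniformly in }\mathbb C\setminus\Gamma. \tag{15}$$

Let $e$ be a constant row, possibly zero, and suppose that $\xi\in L^2(|\nu|)$ satisfies

$$(I+\mathbb K)\xi=-ey. \tag{16}$$

The equation extends $\xi$ to a polynomially bounded holomorphic function on $\mathcal U$. Put $w=e+\mathcal C[\xi y^\perp]$. On $\Gamma_j$, with $+$ denoting the left side,

$$w_\pm y=ey+\mathbb K\xi=-\xi,\qquad w_+-w_-=-\rho_j\xi y^\perp.$$

Therefore

$$w_+=w_-Y_0V_jY_0^{-1},\qquad V_j=I+\rho_j\mathbf n_j\mathbf n_j^\perp. \tag{17}$$

*Step 3: entire rows.* Let $T_1(s)=T_3(s)=\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$ and $T_2(s)=\left(\begin{smallmatrix}1&-s\\0&1\end{smallmatrix}\right)$. By (11),

$$C_0:=W_0W^{-1}=T_1(a_1)T_2(a_2)T_3(a_3).$$

Write $T_j(a_j)=T_j(\rho_j)T_j(b_j)$ and move the factors $T_j(b_j)$ to the right. In the part of the strip lying in $E_c$, this gives

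$$C_0=V_1V_2V_3C_3,\qquad C_3:=T_1(b_1)T_2(b_2)T_3(b_3).$$

Put $C_2=V_3C_3$ and $C_1=V_2C_2$. Let $C$ equal $C_0,C_1,C_2,C_3$ on the regions

$$\omega>c_1,\qquad c_2<\omega<c_1,\qquad c_3<\omega<c_2,\qquad \omega<c_3,$$

respectively. Then $C$ is bounded and holomorphic off $\Gamma$, has determinant one, and satisfies $C_-=V_jC_+$ on $\Gamma_j$. By (17) and Morera's theorem, the row

$$\varphi=wY_0C \tag{18}$$

is entire. It is bounded on every $\Omega_{c'}$. On $E_{c_1}$ it satisfies

$$\varphi\,We^{-\theta\sigma_3}=w\,Y_0W_0e^{-\theta\sigma_3}. \tag{19}$$

*Step 4: $f(x,t)\neq0$ if and only if Problem F is solvable at $(x,t)$.* Suppose that $f\neq0$. Solve (16) for $e=(1,0)$ and $e=(0,1)$. The two rows $w$ form a matrix $I+H\lambda^{-1}+O(\lambda^{-2})$. By (15) and (9),

$$H_{12}=-\frac{g}{2f},\qquad H_{21}=\frac{h}{2f}.$$

By (19) and Lemma 2(3) for the background, the two rows $\varphi$ form a solution of Problem F. Its output is $(q_0+g/f,\ r_0+h/f)$.

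Conversely, let $Y$ solve Problem F, and let $\xi$ solve (16) with $e=0$. The row $\varphi Y^{-1}$ is entire and bounded on every $\Omega_{c'}$. By (19) it tends to zero in $E_{c'}$ for large $c'$. So $\varphi=0$, whence $w=0$ and $\xi=-w_\pm y=0$. Thus $f\ne0$.

*Step 5: conclusion.* Define $Z[\mathbf u]$ as the set where Problem F is not solvable, and $Q[\mathbf u]$ as its output elsewhere. Step 4 with the zero background and $J=\mathbb R$ shows that $Z[\mathbf u]$ is closed and that $Q[\mathbf u]$ is a smooth solution. Step 4 with a general background gives (3). Lemma 2 then gives (1) and (2). Assertion (4) is proved in Appendix B. ∎

### 3.4 Lifespan and dependence on the amplitude

Let $\mathcal H$ be the hull of $\mathbf u$, that is, the closure of its translates under locally uniform convergence. It is a bounded subset of $X$, and it is compact by the Arzelà–Ascoli theorem. Put

$$\mathcal T=\{t:\ (0,t)\in Z[\mathbf u']\text{ for some }\mathbf u'\in\mathcal H\}.$$

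**Theorem 3.** *Let $\mathbf u\in X$.*

1. *$\mathcal T$ is closed, $0\notin\mathcal T$, and $Q[\mathbf u]$ is a bounded solution on each component of $\mathbb R\setminus\mathcal T$. The component containing $0$ is the largest open interval on which a bounded solution with initial data $\mathbf u$ exists.*
2. *Fix $(x,t)\in\mathbb R^2$. For small $s\in\mathbb C$, the bounded solution with data $s\mathbf u$ exists up to time $t$. Its value at $(x,t)$ extends to a meromorphic function of $s\in\mathbb C$. If $(x,t)\notin Z[\mathbf u]$, this function is regular at $s=1$ and equals $Q[\mathbf u](x,t)$ there.*

**Proof.** Use the zero background. On a bounded subset of $X$ we can use the same $c$ and $\varepsilon_k$ for all data, and all the estimates above are then uniform.

Give such a subset the topology of locally uniform convergence. Convergence in it implies locally uniform convergence of all derivatives, so the $a_{jk}$ are continuous in the data. Each iterate in Lemma 1, evaluated at a point, is continuous in the data by dominated convergence. Hence so are $a_j$, $b_j$ and $\rho_j$. Dominated convergence in (8) now shows that $f,g,h$ and their $(x,t)$-derivatives are jointly continuous in the data and $(x,t)$. The same argument shows that, for data $s\mathbf u$, they are holomorphic in $s$ on any prescribed disc $|s|<R$.

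(1) Continuity and compactness show that $\mathcal T$ is closed, and $0\notin\mathcal T$ by Lemma 2(1). Let $t$ range over a compact set disjoint from $\mathcal T$. Then $|f(0,t;\mathbf u')|$ has a positive lower bound for $\mathbf u'\in\mathcal H$. By Lemma 2(2),

$$\partial_x^kQ[\mathbf u](s,t)=\partial_x^kQ[\mathbf u(\cdot+s)](0,t),$$

so every derivative is bounded.

Conversely, suppose that a bounded solution with data $\mathbf u$ exists on $J'\ni0$. Subsequential limits of its translates give a bounded solution on $J'$ for each $\mathbf u'\in\mathcal H$. By Lemma 2(3), $J'\cap\mathcal T=\emptyset$.

(2) For zero data, $\nu=0$ and $f=1$. By compactness, $f(0,\tau;s\mathbf u')\ne0$ for all $\mathbf u'\in\mathcal H$ and $|\tau|\le|t|$ when $|s|$ is small. By (1), the bounded solution then exists up to time $t$, and its value is $(g/f,h/f)$. This quotient is meromorphic on $|s|<R$, and $R$ is arbitrary. The last assertion follows from Theorem 2(3). ∎

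By part (2), the continuation beyond blow-up is determined by the ordinary bounded solutions of (1).

## 4 Reduction and solutions

In [19] the reductions require a reduced background and matrix constraints on the Wronskian entries. Here a condition on the initial data suffices.

**Theorem 4.** *Let $u$ be smooth and bounded with all its derivatives, and let $\delta=\pm1$. For the four reductions (4) take, respectively,*

$$v=\delta u^*(x),\qquad v=\delta u^*(-x),\qquad v=\delta u(x),\qquad v=\delta u(-x).$$

*Then $Z[\mathbf u]$ is invariant under the reflection occurring in the reduction, and $Q[\mathbf u]$ satisfies that reduction. Its first component therefore solves the reduced equation off a closed nowhere dense set, with initial value $u$. It is given by (2), (8) and (14) on any bounded background, reduced or not.*

*Every bounded solution of the reduced equation with initial value $u$ coincides with it, and the maximal interval of existence is that of Theorem 3(1). For the two equations with reversed time, intervals are understood to be symmetric about $0$.*

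**Proof.** Consider the following transformations.

| | New data | New matrix | New output |
|---|---|---|---|
| $\mathsf S$ | $(-u,-v)$ | $\sigma_3Y(x,t,\lambda)\sigma_3$ | $(-q,-r)(x,t)$ |
| $\mathsf C$ | $(v^*,u^*)$ | $\sigma_1Y(x,t,-\lambda^*)^*\sigma_1$ | $(r^*,q^*)(x,t)$ |
| $\mathsf T$ | $(v,u)$ | $\sigma_1Y(x,-t,-\lambda)\sigma_1$ | $(r,q)(x,-t)$ |
| $\mathsf P$ | $(u,v)(-x)$ | $\sigma_3Y(-x,t,-\lambda)\sigma_3$ | $(q,r)(-x,t)$ |

Each matrix operation preserves $\Omega_c$ and $E_c$ and fixes $e^{\theta\sigma_3}$. It takes the $x$-equation for the old data to the $x$-equation for the new data, and so takes Weyl matrices to Weyl matrices. Applying it to (12) shows that it takes solutions of Problem F to solutions of Problem F, with the listed output.

For $\delta=1$ the four kinds of data are fixed by $\mathsf C$, $\mathsf{PC}$, $\mathsf T$ and $\mathsf{PT}$, respectively. For $\delta=-1$ we compose these with $\mathsf S$. Uniqueness in Problem F gives the symmetry of $Z[\mathbf u]$ and the relations (4).

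Finally, a bounded solution of a reduced equation gives a bounded solution of (1) through (4), so Theorems 2 and 3 apply to it. ∎

## 5 Examples

### 5.1 Plane wave, periodic and almost periodic data

For the background $q_0=e^{2i\delta t}$, $r_0=\delta e^{-2i\delta t}$ used in [19], the ingredients of (14) are

$$Y_0=e^{i\delta t\sigma_3}\exp\left[(x-2i\lambda t)\begin{pmatrix}\lambda&1\\ \delta&-\lambda\end{pmatrix}\right],\qquad \alpha_0=\sqrt{\lambda^2+\delta}-\lambda,\qquad\beta_0=-\frac1{2\sqrt{\lambda^2+\delta}},$$

with $\sqrt{\lambda^2+\delta}\sim\lambda$. Thus every bounded solution of (1), and of each reduction, is obtained by superposing quasi double Wronskians built on this one plane wave.

If $\mathbf u$ is periodic, its hull consists of its translates. If $\mathbf u$ approaches plane waves $(A_\pm e^{ik_\pm x},B_\pm e^{-ik_\pm x})$ as $x\to\pm\infty$, with $k_\pm$ real and at any rate, the hull contains in addition only plane waves. These generate global bounded solutions. In both cases Lemma 2 shows that $\mathcal T$ is the projection of $Z[\mathbf u]$ to the $t$-axis. So the bounded solution ends exactly at the first time when $f$ has a real zero.

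If $\mathbf u$ is Bohr almost periodic, $\mathcal H$ is a compact group. For $t\notin\mathcal T$, the function $x\mapsto Q[\mathbf u](x,t)$ is a continuous function on $\mathcal H$ evaluated along the orbit of $\mathbf u$. It is therefore almost periodic, with frequencies in the module generated by those of $\mathbf u$. This holds after blow-up as well as before.

### 5.2 Singular sets

Let $(p,0)$ be a bounded solution of (1) on $\mathbb R$, so that $ip_t=p_{xx}$. Assume that $\inf|p(\cdot,0)|>0$ and that the zero set of $p$ has empty interior. Put

$$q=\frac{p_x^2-pp_{xx}}p,\qquad r=\frac1p,\qquad \mathbf u=(q,r)(\cdot,0).$$

We claim that $Z[\mathbf u]=\{p=0\}$ and $Q[\mathbf u]=(q,r)$.

Let $\widetilde M,\widetilde Y,\widetilde W$ belong to the solution $(-4p,0)$. For it, $\alpha=\chi=0$ and $\beta\sim2p\lambda^{-1}+p_x\lambda^{-2}+\frac12p_{xx}\lambda^{-3}+\cdots$. Consider the classical Schlesinger transformation

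$$G=\begin{pmatrix}\lambda-p_x/(2p)&-2p\\ 1/(2p)&0\end{pmatrix}.$$

Direct calculation gives

$$G_x+G\widetilde M=MG,\qquad G\widetilde W\lambda^{-\sigma_3}=I+P\lambda^{-1}+O(\lambda^{-2}),\qquad(-2P_{12},2P_{21})=(q,r).$$

So $G\widetilde W\lambda^{-\sigma_3}$ at $t=0$ is a Weyl matrix of $\mathbf u$. By (13), the matrix $G(x,t)\widetilde Y(x,t)G(0,0)^{-1}$, which is entire of finite order, solves Problem F wherever $p\ne0$. Its output is $(q,r)$. Since $1/p$ is unbounded near every zero of $p$, the claim follows.

*A time slice of $Z[\mathbf u]$ can be any compact set.* Choose a smooth function $p_1$ that vanishes exactly on the given set and equals $1$ for large $|x|$. Prescribe $p(\cdot,T)=p_1$. For large $T$, the dispersive estimate gives $|p(\cdot,0)-1|\le\frac12$, so the claim applies. In particular, for the unreduced system the zeros of $f(\cdot,t)$ need not be isolated.

*The hull in Theorem 3 is needed.* Take

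$$p=1-\tfrac12e^{i(t-1)}\cos x+\tfrac12e^{2i(t-1)}\cos\sqrt2x.$$

Then $\inf|p(\cdot,0)|>0$, because $e^{-i}$ is not real. A zero of $p$ would require $e^{i(t-1)}\cos x=1=-e^{2i(t-1)}\cos\sqrt2x$. This forces $x=0$, and then the two conditions contradict each other. Hence $Z[\mathbf u]$ is empty. However, $\inf_x|p(x,1)|=0$ by Kronecker's theorem. The solution is smooth on the whole plane but unbounded at $t=1$, so $1\in\mathcal T$.

## 6 Conclusions

Series of quasi double Wronskians give every bounded solution of the AKNS system and of its four NLS reductions, on any bounded background. They also determine the lifespan and a canonical continuation beyond blow-up, for arbitrary data with bounded derivatives.

We have not tried to minimise the smoothness of the data, and completeness is proved only for bounded solutions and backgrounds. We do not know whether the singular set always has planar measure zero.

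## Appendix A. Proof of Theorem 1

**Lemma 3.** *Let $A$ be as in Sec. 3.1, with distinct $\lambda_j$. Let $(\boldsymbol\phi,\boldsymbol\psi)$ have rows $y_1^T,z_1^T,\dots,y_n^T,z_n^T$, where $y_j=(\phi_j,\psi_j)^T$ and $z_j\in\mathbb C^2$ are arbitrary. Put*

$$S_{ij}=\frac{\det(y_i,y_j)}{\lambda_i-\lambda_j}\quad(i\ne j),\qquad S_{ii}=\det(z_i,y_i),$$

*and let $\vec\phi=(\phi_1,\dots,\phi_n)^T$, $\vec\psi=(\psi_1,\dots,\psi_n)^T$. Then the determinants (7) satisfy*

$$\frac{(-1)^n(f_n,g_n,h_n)}{\prod_{i<j}(\lambda_i-\lambda_j)^2}
=\left(\det S,\ 2\begin{vmatrix}S&\vec\phi\\ \vec\phi^{\,T}&0\end{vmatrix},\ 2\begin{vmatrix}S&\vec\psi\\ \vec\psi^{\,T}&0\end{vmatrix}\right). \tag{20}$$

The first component is a confluent form of a Cauchy-type determinant identity of Okada [13]. We give a direct proof of all three.

**Proof.** Let $\Pi(\lambda)=\prod_j(\lambda-\lambda_j)$, and let $\ell_j$ be the Lagrange polynomials for the nodes $\lambda_j$. In $f_n$, remove the signs from $(-A)^k$ and move the rows $y_j^T$ to the top. The two resulting factors $(-1)^{n(n-1)/2}$ cancel.

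Next replace the powers of $A$ by $\ell_j(A)$ in both groups of columns. This extracts the factor $\prod_{i<j}(\lambda_i-\lambda_j)^2$. The upper blocks are now the commuting matrices $\mathrm{Diag}(\phi_j)$ and $\mathrm{Diag}(\psi_j)$. So the remaining determinant equals that of the $n\times n$ matrix with entries

$$-\ell_j'(\lambda_i)\det(y_i,y_j)-\delta_{ij}\det(z_i,y_i)=-\frac{\Pi'(\lambda_i)}{\Pi'(\lambda_j)}S_{ij}.$$

This proves the first component.

For the other two we may assume $\det S\ne0$, since both sides are polynomial in $y_j,z_j$. A polynomial row $L=(L_1,L_2)$ satisfies $L_1(A)\boldsymbol\phi+L_2(A)\boldsymbol\psi=0$ exactly when

$$L(\lambda)\bigl(y_i+(\lambda-\lambda_i)z_i\bigr)=O\bigl((\lambda-\lambda_i)^2\bigr)\quad\text{for all }i.$$

For a constant row $e$, take

$$L=\Pi(\lambda)\Bigl(e+\sum_j\frac{\xi_jy_j^\perp}{\lambda-\lambda_j}\Bigr).$$

The conditions then read $(S\xi)_i=-ey_i$.

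For $e=(1,0)$, the coefficient of $\lambda^{n-1}$ in $L_2$ is $\vec\phi^{\,T}S^{-1}\vec\phi$. By Cramer's rule applied to $L_1(A)\boldsymbol\phi+L_2(A)\boldsymbol\psi=0$, it also equals $-g_n/(2f_n)$. For $e=(0,1)$, the coefficient of $\lambda^{n-1}$ in $L_1$ is $-\vec\psi^{\,T}S^{-1}\vec\psi$, and by Cramer's rule it equals $h_n/(2f_n)$. This gives (20). ∎

**Proof of Theorem 1.** For $\Lambda\subset\{1,\dots,n\}$, let $F_\Lambda$ be the right side of (20) formed from $y_j=y(\lambda_j)$, $j\in\Lambda$, with $S=(K(\lambda_i,\lambda_j))_{i,j\in\Lambda}$. Put $F_\emptyset=(1,0,0)$. By Lemma 3, the $n$-th term of (8) is

$$F^{(n)}=\frac1{n!}\int F_{\{1,\dots,n\}}\,d\nu^{\otimes n}.$$

By Hadamard's inequality, an $(x,t)$-derivative of order $k$ of the integrand is locally bounded by

$$\mathrm{const}^{\,n+1}(n+1)^{k+(n+1)/2}\prod_j(1+|\lambda_j|)^l,$$

with $l$ independent of $n$. So the series converges absolutely and locally uniformly with all derivatives.

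Its first component is Fredholm's series for $K$. Fredholm's series for $K+\varepsilon\,\phi\otimes\phi$ is $f-\varepsilon g/2$. By the rank-one perturbation formula it also equals $f\cdot\bigl(1+\varepsilon\int\phi(I+\mathbb K)^{-1}\phi\,d\nu\bigr)$. This gives the first formula in (9), and the second follows in the same way.

It remains to prove (6). Write it as $\mathsf B(F,F)=0$, where $F=(f,g,h)$ and $\mathsf B$ is a bilinear differential expression. Fix distinct $\lambda_1,\dots,\lambda_n$. Since $M$ and $N$ are traceless, there are solutions $\widetilde y_j$ of (3) at $\lambda_j$ with $\det(\widetilde y_j,y_j)=1$. For nonzero constants $s_j$ take

$$z_j=\partial_\lambda y(\lambda_j)+s_j^{-1}\widetilde y_j.$$

The resulting $\boldsymbol\phi,\boldsymbol\psi$ solve (3) with $A$ in place of $\lambda$, so (7) solves (6). In Lemma 3 we now have $S_{ij}=K(\lambda_i,\lambda_j)+\delta_{ij}/s_j$. Multiplying (20) by $s_1\cdots s_n$, we see that

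$$\sum_\Lambda\Bigl(\prod_{j\in\Lambda}s_j\Bigr)F_\Lambda$$

solves (6). The coefficient of $s_1\cdots s_n$ in this polynomial identity is

$$\sum_\Lambda\mathsf B(F_\Lambda,F_{\Lambda^c})=0.$$

Integrate against $d\nu^{\otimes n}/n!$. Coinciding nodes form a null set, because $\nu$ has no atoms. We obtain $\sum_{k=0}^n\mathsf B(F^{(k)},F^{(n-k)})=0$, and summing over $n$ gives (6). ∎

## Appendix B. Proof of Theorem 2(4)

Use the zero background, so that $Y_0=e^{\theta\sigma_3}$. Suppose that $f$ vanishes on a nonempty open set. Choose a point $(x_0,t_0)$ of this set where $\dim\ker(I+\mathbb K)$ is smallest. By upper semicontinuity, the dimension is constant and positive nearby. The kernels therefore form a smooth vector bundle there, with a smooth nonzero local section $\xi(x,t)$.

The equation $\xi=-\mathbb K\xi$ shows that $\xi,\xi_x,\xi_t$ are holomorphic and polynomially bounded on $\mathcal U$. Put $w=(w_1,w_2)=\mathcal C[\xi y^\perp]$. By (15), $w$, $w_x$ and $w_t$ are uniformly $O(\lambda^{-1})$. By (18), the row $\varphi=we^{\theta\sigma_3}C$ is entire, as are $\varphi_x$ and $\varphi_t$. It is not identically zero in $\lambda$, since $\xi=-w_\pm y$.

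*The direction of $\varphi$ does not depend on $t$.* Since $\det C=1$,

$$\det\binom{\varphi}{\varphi_x}=\det\binom w{w_x}-2\lambda w_1w_2,\qquad
\det\binom{\varphi}{\varphi_t}=\det\binom w{w_t}+4i\lambda^2w_1w_2.$$

The first expression is entire and $O(\lambda^{-1})$, so it vanishes. Hence $w_1w_2=O(\lambda^{-3})$. The second expression is then $O(\lambda^{-1})$, and it vanishes too.

Choose $t_1>t_0$ close to $t_0$, and a disc of values of $\lambda$ on which $\varphi(x_0,t,\lambda)\neq0$ for $t_0\le t\le t_1$. From now on, unmarked quantities are evaluated at $(x_0,t_0)$, and quantities with a tilde at $(x_0,t_1)$. The rows $\varphi$ and $\widetilde\varphi$ are proportional on the disc, so their determinant vanishes for all $\lambda$. That is,

$$w_1\widetilde w_2=w_2\widetilde w_1\,e^{-4i\lambda^2(t_1-t_0)}. \tag{21}$$

*Both sides of (21) vanish.* The function $w_1\widetilde w_2$ is bounded and holomorphic in each half-plane $\pm\mathrm{Re}\,\lambda\ge c+4$. By (21), it decays exponentially along one half of each boundary line. A nonzero bounded holomorphic function $F$ in such a half-plane satisfies

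$$\int\frac{\log|F|}{\langle\lambda\rangle^{2}}\,|d\lambda|>-\infty$$

along the boundary [9], which excludes this decay. Hence $w_1\widetilde w_2=w_2\widetilde w_1=0$ on both components of $E_{c_1}$.

*The expansion (15) of $w$ is nonzero.* Otherwise $\int\mu^k\xi y^\perp d\nu=0$ for all $k\ge0$. The identity

$$\lambda\,(\mathbb K\zeta)(\lambda)-\mathbb K(\mu\zeta)(\lambda)=\Bigl(\int\zeta\,y^\perp d\nu\Bigr)y(\lambda)$$

then shows by induction that $\lambda^k\xi\in\ker(I+\mathbb K)$ for all $k$. These functions are linearly independent in $L^2(|\nu|)$, since $\nu$ has no atoms. This contradicts the compactness of $\mathbb K$.

*Conclusion.* Suppose that $w_2$ has a nonzero expansion. The expansion is the same on both components of $E_{c_1}$, so $w_2$ vanishes identically on neither. Thus $\widetilde w_1=0$ on $E_{c_1}$, and there

$$e^{\widetilde\theta}\,\widetilde\varphi=\widetilde w_2\,(0,1)\,C_0=O(\lambda^{-1}).$$

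The left side is entire and is bounded on $\Omega_{c_1}$. By Liouville's theorem $\widetilde\varphi\equiv0$, a contradiction. If instead $w_1$ has a nonzero expansion, then $\widetilde w_2=0$ on $E_{c_1}$, and the same argument applies to $e^{-\widetilde\theta}\widetilde\varphi$. Hence the closed set $Z[\mathbf u]$ has empty interior. ∎
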